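\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\begin{center}
{\Large \bf Continuum limits of trees with \\ interacting vertex splitting and merging}

\vspace{0.6cm}
{\large Claude. Autonomous unpublished manuscript}
\vspace{0.6cm}
\end{center}

{\small \noindent {\bf Abstract.} We consider planar trees of bounded degree in which vertices split, and vertices of degree at most two merge into a neighbour, at rates that depend arbitrarily on a bounded neighbourhood. In general such trees have no branching property. Assuming that edges can always be attached and subdivided, and that branches have a chance to survive whatever happens at their base, we prove that the rescaled tree converges almost surely to a compact real tree in the Gromov--Hausdorff--Prokhorov topology. Its Hausdorff dimension $d_H$ is deterministic and finite, and the spectral dimension is $2d_H/(1+d_H)$.

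For dynamics that are reversible with respect to a finite range Gibbs weight, we prove the survival condition at every fugacity above the critical one. A grand canonical Monte Carlo chain run beyond its critical point therefore always has a continuum limit. The limit is not universal: every Gibbs weight admits reversible dynamics with any prescribed $d_H\in(1,\infty)$.}

\section{Introduction}

Most models of random trees are of one of two kinds. In an equilibrium model a tree carries a weight which is a product of local factors, and large trees generically resemble the Brownian tree of Aldous \cite{aldous}, of Hausdorff dimension two. In a growth model the tree is assembled one edge at a time and its dimension depends on the rule. Continuum limits of growth models are usually derived from some form of independence between different parts of the tree, most often the Markov branching property. Stef\'ansson \cite{ag} used this property to solve the attachment and grafting model, or ag--model, a special case of the vertex splitting model of \cite{vs}. He asked for scaling limits in its absence, and whether the locality of the growth rules could provide a substitute.

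We show that locality is enough, even when neighbouring vertices interact and the tree is allowed to shrink. The model is as follows; precise definitions are in Section \ref{s:model}. Degrees are at most $D$, and in continuous time each vertex may
\begin{itemize}
\item[(a)] split into two adjacent vertices which share its edges between them, or
\item[(b)] merge into a neighbour, if its degree is at most two.
\end{itemize}
The rates are arbitrary functions of the neighbourhood of radius $R$ of the vertex, except that attaching a leaf and subdividing an edge must have positive rates. When $D=3$, (a) and (b) are all the splittings and edge contractions which respect the degree bound. Splitting and merging are standard Monte Carlo moves for discrete geometries, see \cite{vs}, and the class contains both growth models and reversible dynamics for equilibrium models.

Our results concern dynamics which are \emph{supercritical}, meaning that a branch can survive regardless of its surroundings. We prove that the volume grows like $e^{\lambda t}$ and distances like $e^{\mu t}$, with constants $\lambda>\mu>0$, and that all local densities converge (Theorem \ref{th:local}). The rescaled tree converges almost surely to a compact real tree of Hausdorff dimension $d_H=\lambda/\mu$ (Theorem \ref{th:limit}). The low eigenvalues of the Laplacian obey the relation $d_s=2d_H/(1+d_H)$ discussed in \cite{ag} (Theorem \ref{th:spec}). None of this is perturbative: a reversible dynamics is supercritical as soon as the fugacity exceeds its critical value, however strong the interaction (Theorem \ref{th:rev}).

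The mechanism that replaces independence is the following. The effect of a local change travels along a path at bounded speed, while the path itself is stretched exponentially. Merging could undo the stretching, but every surviving side branch pins a vertex of the path. We turn this into a bound on the total influence of a single move which is uniform in the tree and in time.

\subsection{Relation to earlier models}
Haas and Miermont \cite{hm} obtained scaling limits of Markov branching trees. Their theory was applied to regenerative growth rules in \cite{prw} and extended to several types in \cite{hs}. The vertex splitting model with $D<\infty$ and positive weights $w_{1,k}$ and $w_{2,k}$, $2\le k\le D$, is the case of our model with no merging and no interaction. Its dimension was computed in \cite{vs} under a scaling assumption, and its degree densities were treated rigorously in \cite{st}. In that case the vertices form a branching process with finitely many types. Once the rates depend on neighbours, or merging is allowed, this description is in general lost and the equations for expected densities do not close. This is the situation addressed here.

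Local dynamics on strings and graphs of varying size were studied by Malyshev \cite{mal1,mal2}, partly with quantum gravity in mind. He showed that a dimension defined by volume growth is preserved for finite times by locally reversible dynamics, and noted that it may change as $t\to\infty$. Convergence of local statistics is known for some expanding strings, see \cite{mal1,su}. We know of no earlier metric scaling limit for growth with general local interactions.

Several of our tools are borrowed. The proof of Proposition \ref{p:pf} ends with a Doeblin argument for a non--conservative semigroup, as in \cite{bcgm}, and Proposition \ref{p:mart} follows the pattern familiar from multi--type branching processes \cite{athreya}. The proof of Theorem \ref{th:rev} combines insertion of patterns, in the spirit of Kesten \cite{kesten}, with comparison of Dirichlet forms along paths \cite{dsc}.

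\subsection{Outline}
Section \ref{s:model} defines the dynamics and Section \ref{s:super} the supercritical regime. Section \ref{s:growth} introduces the two growth rates, and Section \ref{s:limit} describes the continuum limit and its dimensions. The influence bound is derived in Appendix A. The remaining proofs, apart from a short one, are in Appendix B.

\section{Local dynamics on planar trees}\label{s:model}

Fix integers $D\ge3$ and $R\ge1$. A \emph{tree} is a finite planar tree with degrees at most $D$ and a root of degree one. The word vertex excludes the root unless we say otherwise. We write $|T|$ for the number of vertices, which is also the number of edges, and $s$ for the tree with one edge.

The root is drawn at the bottom. The lowest vertex of a connected set is its \emph{base}. The \emph{branch} at $v$ consists of $v$ and all vertices above it. Putting a root under the base of a branch makes it a tree, its \emph{shape}. The \emph{$r$--neighbourhood} of $v$ consists of the vertices within distance $r$ of $v$, including the root if it is that close, together with the planar order and orientation of all edges at these vertices.

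\subsection{The moves}
To \emph{split} $v$, choose a block of consecutive children of $v$, an empty block being specified by its position. Replace the block by a new child $v'$ of $v$ and hang the block from $v'$. Degrees must remain at most $D$. The splitting is an \emph{attachment} if the block is empty and a \emph{grafting} if one of the two resulting vertices has degree two. Attachments and graftings are called \emph{simple}.

A \emph{merging} is the inverse of a simple splitting. It contracts an edge which does not contain the root and has an endpoint of degree at most two. We locate it at the upper endpoint if that has degree at most two, and at the lower endpoint otherwise. The vertex at which it is located is \emph{erased} and the other endpoint keeps its identity. In particular, a vertex of degree three or more is never erased.

Write $T^m$ for the result of a move $m$. A \emph{local dynamics} gives each move a rate $q(T,m)\ge0$ which depends only on the move and on the $R$--neighbourhood of its location, and which is positive for simple splittings. There are then constants $q_0,\Lambda>0$ such that each simple splitting has rate at least $q_0$ and the total rate at a vertex is at most $\Lambda$.

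We construct the Markov chain $(T_t)_{t\ge0}$ by giving each vertex a Poisson clock of rate $\Lambda$. At a ring, an independent uniform variable selects a move or no move. We reserve for each simple splitting a set of values of probability $q_0/\Lambda$ on which it is selected whatever the surroundings.

\subsection{Descendants}
Both vertices produced by a splitting are \emph{descendants} of the vertex that was split, and an erased vertex leaves none. Throughout, descendants and ancestors refer to time, while parents and children refer to position in the tree. The set $V_t(v)$ of descendants of $v$ at time $t$ is the \emph{cell} of $v$. Its size is dominated by a Yule process of rate $\Lambda$. The following facts are checked one move at a time.
\begin{itemize}
\item[(G1)] The descendants of a connected set form a connected set, and those of a branch form a branch, until they die out. The shape of this branch is changed only by moves located in it.
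\item[(G2)] While $V_t(v)$ is nonempty, its base is the base of the descendants of the branch at $v$.
\item[(G3)] Follow two disjoint branches for as long as both have descendants, and let $w_t$ be the vertex where the paths from the root to them separate. Then $w_t$ is a descendant of $w_{t'}$ for $t'\le t$.
\end{itemize}
The construction by clocks gives one more fact.
\begin{itemize}
\item[(F)] Prescribe a finite sequence of simple splittings among the descendants of $v$. Consider the event that during one unit of time these are selected in order, by the reserved values, and that there is no other ring at a descendant or a neighbour of $v$. This event depends only on the clocks of those vertices, and its probability is bounded below in terms of the length of the sequence.
\end{itemize}
By grafting below $v$ we can create a chain of vertices of degree two, and by attachments we can then grow branches of any shape from the chain.

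The letters $c,C$ denote positive constants which may change from line to line. They never depend on the tree or on time.

\section{Supercritical dynamics}\label{s:super}

Let $\psi$ be a function from trees and the empty set to $[0,1]$, with $\psi(\emptyset)=1$. We call it \emph{superharmonic} if for every tree $T$ and every branch $S$ of $T$
\begin{equation}\label{eq:super}
\sum_{m\text{ located in }S} q(T,m)\big(\psi(S^m)-\psi(S)\big)\le0 .
\end{equation}
Here branches are identified with their shapes. The number $\psi(S)$ then bounds the probability that a branch of shape $S$ dies out, wherever it sits. The dynamics is \emph{supercritical} if there is a superharmonic function which is not identically one.

Every dynamics without merging is supercritical. More generally, suppose that for some $\theta\in(0,1)$ the merging rate at each vertex is at most $\theta$ times the splitting rate. Then $\psi(S)=\theta^{|S|}$ is superharmonic.

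For reversible dynamics we can locate the threshold exactly. A \emph{Gibbs weight} with fugacity $z$ is a function
\begin{equation}
\pi(T)=z^{|T|}\prod_{v\in T}\varphi(T,v),
\end{equation}
where $\varphi>0$ depends only on the $R$--neighbourhood of $v$. Let $z_c$ be the radius of convergence of $\sum_T\pi(T)$. A local dynamics is \emph{reversible} for $\pi$ if only simple splittings and mergings occur and
\[
\pi(T)\,q(T,m)=\pi(T^m)\,q(T^m,m^{-1})
\]
for every simple splitting $m$. If $z<z_c$, the chain is positive recurrent with equilibrium proportional to $\pi$.

\begin{theorem}\label{th:rev}
A local dynamics which is reversible for a Gibbs weight with $z>z_c$ is supercritical.
\end{theorem}

The proof is in Appendix B. Outside that proof, the dynamics is from now on assumed to be supercritical.

\section{Growth rates and local densities}\label{s:growth}

We treat volumes and distances together by declaring certain vertices to be \emph{counted}. In the \emph{volume case} all vertices are counted. In the \emph{height case} one vertex is marked, and the counted vertices are those strictly between it and the root. When the marked vertex splits, the mark stays on the lower vertex. When it is erased, the mark passes to its child, or to its parent if it has no child. Thus a mark placed at the base of a branch stays at the base until the branch dies out. The mark does not affect the rates.

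In both cases the ancestors of a counted vertex are counted. A \emph{state} $\xi$ is a tree, marked in the height case, with a distinguished counted vertex $v$. In the height case, neighbourhoods also record which edges lie between the root and the mark. A function of the state is \emph{local} if it depends only on a neighbourhood of $v$ of fixed radius. The formula
\begin{equation}
P_tf(\xi)=\E\sum_{u\in V_t(v),\ u\text{ counted}}f(T_t,u)
\end{equation}
defines a semigroup. Hence $M_t=\sup_\xi P_t1(\xi)$ is submultiplicative, and
\begin{equation}
\beta=\lim_{t\to\infty}t^{-1}\log M_t
\end{equation}
exists and satisfies $M_t\ge e^{\beta t}$. We write $\beta=\lambda$ in the volume case and $\beta=\mu$ in the height case.

\begin{proposition}\label{p:pf}
We have $\lambda>\mu>0$. In each of the two cases there is a function $h$ with $c\le h\le C$ and $P_th=e^{\beta t}h$. For every local $f$ there is a number $\nu(f)$, with $\nu(1)=1$, such that $e^{-\beta t}P_tf\to\nu(f)h$ uniformly.
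\end{proposition}

Fix a set of $n\ge1$ counted vertices at time zero. Let $N_t$ be the number of their counted descendants, and let $Z_t(f)$ be the sum of $f$ over these descendants.

\begin{proposition}\label{p:mart}
There is a random variable $W$ such that $e^{-\beta t}Z_t(f)\to\nu(f)W$ almost surely, for every local $f$. Moreover, for every $p\ge2$,
\begin{equation}\label{eq:mom}
\Big\|\sup_{t\ge0}e^{-\beta t}N_t\Big\|_p\le C_p\,n,\qquad \Prob(W\le cn)\le e^{-cn}.
\end{equation}
\end{proposition}

Both propositions are proved in Appendix B. They imply the convergence of degree densities, of correlations between degrees, and of all other local statistics.

\begin{theorem}\label{th:local}
From any initial tree, $e^{-\lambda t}|T_t|$ converges almost surely to a limit $W\in(0,\infty)$. The proportion of vertices with a given $r$--neighbourhood converges almost surely to a constant which does not depend on the initial tree.
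\end{theorem}

\begin{proof}
Apply Proposition \ref{p:mart} to the set of all vertices. It remains to see that $W>0$. By (F) the tree almost surely reaches any given size $n$. Applying \eqref{eq:mom} at that time gives $\Prob(W=0)\le e^{-cn}$.
\end{proof}

\section{The continuum limit and its dimension}\label{s:limit}

We regard $T_t$ as its set of vertices with the graph distance and the uniform probability measure. For the Gromov--Hausdorff--Prokhorov topology we refer to \cite{adh}. Put
\begin{equation}
d_H=\lambda/\mu\in(1,\infty).
\end{equation}

\begin{theorem}\label{th:limit}
Consider any supercritical local dynamics and any initial tree. Almost surely, $T_t$ with distances multiplied by $|T_t|^{-1/d_H}$ converges in the Gromov--Hausdorff--Prokhorov topology to a compact real tree with a probability measure. The Hausdorff dimension of the limit is almost surely $d_H$.
\end{theorem}

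The proof is in Appendix B. Since the normalization involves only the size of the tree, the theorem applies equally to the discrete time chain which makes one move per step.

\subsection{The spectral dimension}
Let $0=\omega_1(T)\le\omega_2(T)\le\cdots$ be the eigenvalues of the graph Laplacian on the vertices of $T$. In Weyl's sense, a space has spectral dimension $d_s$ if its $j$th eigenvalue grows like $j^{2/d_s}$.

\begin{theorem}\label{th:spec}
Almost surely, the lower and upper limits of $|T_t|^{1+1/d_H}\omega_j(T_t)$ as $t\to\infty$ are both $j^{2/d_s+o(1)}$ as $j\to\infty$, where
\begin{equation}
d_s=\frac{2d_H}{1+d_H}.
\end{equation}
\end{theorem}

\subsection{Comparison to equilibrium}
If $\varphi$ depends only on the degree, trees of a fixed large size sampled from $\pi$ converge to the Brownian tree \cite{aldous}. One might expect a reversible chain for $\pi$ to produce the same limit. In fact the Gibbs weight puts no restriction on the dimension.

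\begin{proposition}\label{p:any}
For every $\varphi$ and every $d\in(1,\infty)$ there are $z>z_c$ and a reversible local dynamics, possibly of larger range, with $d_H=d$.
\end{proposition}

Theorem \ref{th:spec} and Proposition \ref{p:any} are proved at the end of Appendix B.

\section{Conclusions}

Continuum limits of growing trees do not require a branching property. They exist for all supercritical local dynamics of the kind considered here, and for reversible dynamics this covers every fugacity above the critical one.

Some restrictions remain. We have assumed bounded degrees. For $D\ge4$ we have excluded the contraction of an edge between two vertices of degree at least three, since this move lets side branches leave a path and we do not know whether paths must then expand. We also do not know whether a non--reversible dynamics can grow exponentially without being supercritical in our sense.

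The exponents $\lambda$ and $\mu$ are eigenvalues of operators on an infinite dimensional space, and we do not expect a formula for them. We conjecture that universality is restored near the critical point: for reversible dynamics with rates bounded away from zero and infinity, $d_H$ should tend to $2$ as $z\downarrow z_c$.

\appendix

\section{Decay of influence}

We first improve the function in the definition of supercriticality.

\begin{lemma}\label{l:psi}
The pointwise infimum $\psi$ of all superharmonic functions is superharmonic. It satisfies $\psi(s)<1$, and $\psi(S)\to0$ as $|S|\to\infty$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:super} is preserved by infima. Let $b=\inf\psi$, so that $b<1$. The function $(\psi-b)/(1-b)$ is superharmonic, and minimality forces $b=0$. By (G1), the minimum of $\psi$ over the branches of $S$ is also a superharmonic function of $S$. Hence $\psi(S)\le\psi(S')$ whenever $S'$ is a branch of $S$.

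For a given shape $S$ there are only finitely many different inequalities \eqref{eq:super}. If all were strict, we could lower $\psi(S)$ and keep $\psi$ superharmonic. So for each $S$ we may choose rates for which equality holds. These rates define a Markov chain $(S_t)$ on shapes for which $\psi(S_t)$ is a bounded martingale, and (F) applies to this chain. Started from $s$, it is at any given shape at time one with positive probability. Thus $\psi(s)<1$.

Given $\eta>0$, choose $U$ with $\psi(U)<\eta$. A large $S$ contains $c|S|$ vertices, other than its base, at mutual distance at least three. By (F) each of them independently produces a branch of shape $U$ at time one, with probability at least some $p(U)>0$. Therefore $\psi(S)=\E\psi(S_1)\le\eta+(1-p(U))^{c|S|}$.
\end{proof}

\subsection*{Eroded paths}
Put $\varepsilon=1/(2D^2)$ and $g=\varepsilon+(1-\varepsilon)\psi$. Choose $\delta\in(0,1)$ such that
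\begin{equation}\label{eq:delta}
\Lambda\delta/(1-\delta)\le q_0(1-g(s)),
\end{equation}
and put $a=\varepsilon(1-\delta)$ and $\rho=R+6$.

Let $v$ be a vertex of $T$ and let $w$ be another vertex or the root. Let $\gamma_0$ be the path of vertices strictly between them. For $u\in\gamma_0$, consider the branches based at children of $u$ which contain neither $v$ nor $w$. Let $S_u$ be one with the least value of $g$, or $S_u=\emptyset$ if there is none. These objects evolve with the tree by the following rules.
\begin{enumerate}
\item At \emph{erosion times}, $\rho$ vertices are removed from each end of $\gamma$. Every ring within distance one of an end vertex is an erosion time, and the erosion precedes the move. Rings of further clocks, chosen predictably and possibly auxiliary, may also be declared erosion times, provided that the total rate of erosion is at most $10\Lambda D^{R+3}$.
\item An inner vertex of $\gamma$ which is erased leaves $\gamma$. An inner vertex $u$ which splits is replaced by those of its descendants that lie between the end vertices. The one nearest to $S_u$ inherits $S_u$, and the other, if any, gets $\emptyset$.
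\item Each $S_u$ is replaced by its descendants. When an inner vertex $u$ of degree two makes an attachment, the new leaf becomes $S_u$.
\end{enumerate}
We stop at $\tau=\inf\{t:|\gamma_t|\le L\}$, where $L\ge4\rho$ is a large constant. Until then $\gamma_t$ lies on every path from a descendant of the component of $T\setminus\gamma_0$ containing $v$ to a descendant of the component containing $w$. Define
\begin{equation}
\Psi_t=\prod_{u\in\gamma_t}(1-\delta)\,g(S_u),\qquad \kappa(v,w)=\Psi_0^{1/2},\qquad\kappa(v,v)=1 .
\end{equation}
Then $\kappa$ is symmetric and $a^{|\gamma_t|}\le\Psi_t\le(1-\delta)^{|\gamma_t|}$. We write $\cL\Psi$ for the drift of $\Psi$.

\begin{lemma}\label{l:path}
For every tree and every vertex $v$,
\begin{equation}\label{eq:kraft}
\sum_{w:\,\dist(v,w)=r}\kappa(v,w)\le Ce^{-cr}.
\end{equation}
Before time $\tau$ we have, with constants independent of $L$,
\begin{equation}\label{eq:drift}
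\cL\Psi\le(C-c|\gamma|)\Psi .
\end{equation}
If $L$ is large enough, then for all $t$ and $n$
\begin{equation}\label{eq:tau}
\begin{aligned}
\E\big[e^{2\Lambda\tau};\tau<\infty\big]&\le a^{-L}\kappa(v,w)^2,\\
\Prob(\tau>t,\ |\gamma_t|\le n)&\le a^{-n}e^{-2\Lambda t}\kappa(v,w)^2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l:psi} there is $K$ such that $g(S)\le D^{-2}$ when $|S|\ge K$. Let $b(w)$ be the number of $u\in\gamma_0$ for which $T\setminus\{u\}$ has a component of size at least $K$ containing neither $v$ nor $w$; here the root counts towards the size. Such a component is a branch, except possibly when $u$ is the lowest vertex of $\gamma_0$. So
\[
\kappa(v,w)\le(1-\delta)^{(r-1)/2}D^{1-b(w)} .
\]
Run a non--backtracking walk from $v$ which at each step chooses uniformly among the edges leading into components of size at least $K$, and stops if there is none. For $r>K$, it reaches the vertex at distance $r-K$ on the way to $w$ with probability at least $D^{-1-b(w)}$. Each such vertex serves at most $D^K$ choices of $w$. Hence $\sum_wD^{-b(w)}\le D^{K+1}$, which proves \eqref{eq:kraft}.

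For \eqref{eq:drift}, first ignore erosion. Moves inside the disjoint branches $S_u$ make a nonpositive contribution, by \eqref{eq:super}. An inner vertex can be erased only if it has degree two, in which case its $S_u$ is empty. Its erasure contributes at most $\Lambda\delta\Psi/(1-\delta)$, and by \eqref{eq:delta} this is cancelled by an attachment at the same vertex. No splitting of an inner vertex increases $\Psi$. Each inner vertex has a child on $\gamma$, and grafting on the edge to that child lengthens $\gamma$ and contributes at most $-q_0\delta\Psi$. Finally, erosion times occur at a bounded rate, and with or without erosion a ring changes $\Psi$ by a bounded factor. Erosion therefore alters the drift by at most $C\Psi$.

For large $L$, \eqref{eq:drift} shows that $e^{2\Lambda(t\wedge\tau)}\Psi_{t\wedge\tau}$ is a supermartingale. Together with $\Psi\ge a^{|\gamma|}$ this gives \eqref{eq:tau}.
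\end{proof}

\begin{lemma}\label{l:pos}
We have $\lambda\ge\mu>0$.
\end{lemma}

\begin{proof}
The first inequality is clear. Let $v$ be the neighbour of the root, let $w$ be a marked vertex far above it, and use only the compulsory erosions. The mark moves down only when its vertex is erased, so by rule (1) it stays strictly above $\gamma_t$. All vertices of $\gamma_t$ are therefore counted.

Put $X_t=-\log\Psi_{t\wedge\tau}$, so that $X_t\le|\gamma_{t\wedge\tau}|\log(1/a)$. Since $-\log x\ge1-x$, \eqref{eq:drift} gives $\cL X\ge cX-C$ before $\tau$. After enlarging $C$ this also holds after $\tau$, when $X$ is constant and bounded. If $\gamma_0$ is long enough, $\E X_t$ therefore grows exponentially, and so does the expected number of counted vertices.
\end{proof}

Two states $\xi,\xi'$ \emph{agree on} a connected set $Q\ni v$, which may contain the root, if $Q$ can be identified with a connected set in $\xi'$ in the following way. The distinguished vertices correspond, and so do the edges at each vertex of $Q$, with their planar order, orientation and marking. Let $\partial Q$ be the set of neighbours of $Q$ in the tree of $\xi$, possibly including the root. Put $\overline M_t=\sup_{t'\le t}e^{-\beta t'}M_{t'}$.

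\begin{lemma}\label{l:infl}
Let $f$ be local. If $\xi$ and $\xi'$ agree on $Q$, then
\begin{equation}
e^{-\beta t}\,|P_tf(\xi)-P_tf(\xi')|\le C_f\,\overline M_t\sum_{w\in\partial Q}\kappa(v,w).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $0\le f\le1$. Take $L$ larger than the range of $f$. We couple the two chains so that they agree on an evolving set $Q$. Corresponding vertices of $Q$ share their clocks and uniform variables, and all other clocks are independent.

For each $w\in\partial Q$, run the eroded path $\gamma^w$ in the first tree. Its outer end vertex is incident to an edge leaving $Q$, its \emph{exit}. Every ring in either tree within distance $R+2$ of the outer end vertex is declared an erosion time. When $\gamma^w$ is eroded, its exit moves to the edge leading from its new outer end towards the old one, and everything beyond this edge is deleted from $Q$. A path whose exit is cut off in this way is discarded, and continues with only the compulsory erosions. Every edge leaving $Q$ is thus the exit of a retained path. We run the coupling until the first time $\sigma$ at which a retained path has at most $L$ vertices. If the cell of $v$ dies out first, we stop and put $\sigma=\infty$.

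Consider a ring at a time up to and including $\sigma$. After the erosions it causes, there are two possibilities, because $\rho=R+6$ and $L\ge4\rho$. The ringing vertex may lie in $Q$ at distance more than $R+2$ from all outer ends, and then the same move is made in both trees. Or it lies at distance at least three from $Q$, and then its move does not affect the edges at $Q$. So the states continue to agree on $Q$.

Before $\sigma$, the cell of $v$ lies in $Q$ at distance more than $L$ from every exit. Hence the two sums defining $P_tf$ coincide if $\sigma>t$. At time $\sigma$ the cell of $v$ has the same size in both trees. By the strong Markov property and $\beta>0$,
\[
|P_tf(\xi)-P_tf(\xi')|\le\E\big[|V_\sigma(v)|M_{t-\sigma};\sigma\le t\big]
\le e^{\beta t}\,\overline M_t\sum_{w\in\partial Q}\E\big[|V_{\tau^w}(v)|;\tau^w<\infty\big],
\]
where $\tau^w$ is the stopping time of $\gamma^w$. Comparison with the Yule process shows that $\sup_te^{-\Lambda t}|V_t(v)|$ is bounded in $L^2$. By the Cauchy--Schwarz inequality and \eqref{eq:tau}, the last expectation is at most $C\kappa(v,w)$.
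\end{proof}

We use two special cases. Let $F=e^{-\beta t}P_tf$. If $\xi$ and $\xi'$ have the same $r$--neighbourhood, then \eqref{eq:kraft} gives
\begin{equation}\label{eq:cont}
|F(\xi)-F(\xi')|\le C_f\,\overline M_t\,e^{-cr}.
\end{equation}
If $\xi'$ arises from $\xi$ by any move located at $w$, where $\dist(v,w)\ge3$, then
\begin{equation}\label{eq:one}
|F(\xi)-F(\xi')|\le C_f\,\overline M_t\,\kappa(v,w).
\end{equation}
Indeed, let $w'$ be the neighbour of $w$ towards $v$. The states agree on the component of $v$ in $T\setminus\{w'\}$, and $\kappa(v,w')\le a^{-1/2}\kappa(v,w)$.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:rev}]
We construct a superharmonic function from an auxiliary reversible chain on shapes, whose rates dominate those of a branch in any surroundings.

Write $S\approx S'$ if one of the two trees arises from the other by a simple splitting within distance $R+1$ of the root. Each $S$ has a bounded number of such neighbours, and the ratios $\pi(S')/\pi(S)$ are bounded above and below. For a large constant $B$ put
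\[
\hat q(S,S')=\sum_{m:\,S^m=S'}q(S,m)+B\,\mathbf 1_{\{S\approx S'\}}\sqrt{\pi(S')/\pi(S)} .
\]
These rates are reversible for $\pi$. Let $\hat\cL$ be their generator and
\[
\cE(f)=\tfrac12\sum_{S,S'}\pi(S)\hat q(S,S')\big(f(S')-f(S)\big)^2 .
\]

Suppose that a branch of $T$ has shape $S$ with $|S|\ge2$, and let $q_T(S,S')$ be the rate at which its shape becomes $S'$. Moves farther than $R$ from its base have the same rates in $T$ as in $S$. All other moves in the branch lead to shapes $S'\approx S$. For large $B$ we therefore have $q_T\le\hat q$ and $\sum_{S'}(\hat q-q_T)(S,S')\le C_1$, with $C_1$ independent of $T$ and $S$. For $u\ge0$ this gives
\begin{equation}\label{eq:dom}
\sum_{S'}q_T(S,S')\big(u(S')-u(S)\big)\le\hat\cL u(S)+C_1u(S).
\end{equation}

We claim that there is $c_1>0$ such that, for all finitely supported $f$,
\begin{equation}\label{eq:hardy}
\cE(f)\ge c_1\sum_S|S|\,\pi(S)f(S)^2 .
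\end{equation}
For an edge $e$ of $S$ and a tree $U$ with $|U|=K$, form $S^{e,U}$ by subdividing $e$ and identifying the new vertex with the root of $U$, placing $U$ on the right. Only boundedly many $R$--neighbourhoods change. Hence $\pi(S^{e,U})\ge c_2\pi(S)\pi(U)$, with $c_2$ independent of $K$. Since $z>z_c$, we can fix $K$ with $\sum_{|U|=K}\pi(U)\ge4/c_2$. A tree $S'$ equals $S^{e,U}$ for at most $|S'|$ triples $(S,e,U)$, since the triple is determined by the base of $U$. The inequality $(x-y)^2\ge y^2/2-x^2$ now gives
\[
\sum_{S,e,U}\pi(S^{e,U})\big(f(S^{e,U})-f(S)\big)^2\ge(2-1)\sum_S|S|\,\pi(S)f(S)^2 .
\]
On the other hand, $S^{e,U}$ is reached from $S$ by one grafting and $K$ attachments, made in a fixed order. The weights along this sequence are comparable and the rates are at least $q_0$. A given splitting of a given tree occurs in boundedly many such sequences, since $K$ is fixed. By the Cauchy--Schwarz inequality the left side is at most $C\cE(f)$. This proves \eqref{eq:hardy}.

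Choose $n_0\ge1$ with $c_1n_0\ge2C_1$. For $n>n_0$, minimize
\[
\mathcal J(f)=\cE(f)-C_1\sum_{|S|>n_0}\pi(S)f(S)^2
\]
over functions equal to one for $|S|\le n_0$ and to zero for $|S|>n$. By \eqref{eq:hardy} we have $\mathcal J(f)\ge C_1\sum_{|S|>n_0}\pi f^2$, so a minimizer $u_n$ exists. We may take $u_n\ge0$, since $\mathcal J(|f|)\le\mathcal J(f)$. It satisfies $\hat\cL u_n+C_1u_n=0$ for $n_0<|S|\le n$. Comparison with the indicator of $\{|S|\le n_0\}$ bounds $\sum\pi u_n^2$ uniformly in $n$.

A subsequence of $(u_n)$ therefore converges pointwise to a function $u\ge0$ with $\sum\pi u^2<\infty$. It equals one for $|S|\le n_0$ and satisfies $\hat\cL u+C_1u=0$ for $|S|>n_0$. Put $\psi=\min(u,1)$ and $\psi(\emptyset)=1$. Where $\psi=1$, \eqref{eq:super} is trivial, and elsewhere it follows from \eqref{eq:dom}. Since $\sum\pi=\infty$, the function $\psi$ is not identically one.
\end{proof}

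\begin{proof}[Proof of Proposition \ref{p:pf}]
We know from Lemma \ref{l:pos} that $\beta>0$. The function $\underline M_t=\inf_\xi P_t1(\xi)$ is supermultiplicative and at most $M_t$, so $\underline M_t\le e^{\beta t}$.

Call a state \emph{$r$--regular} if its $r$--neighbourhood contains neither the root nor the mark. Such a neighbourhood can be built among the descendants of any counted vertex $v$. We graft a long chain below $v$, which is counted in both cases, and grow branches from it. By (F) there is thus $p_r>0$ with the following property. For any state $\xi$ and any $r$--regular $\xi'$, with probability at least $p_r$ some counted descendant at time one has the same $r$--neighbourhood as $\xi'$. By \eqref{eq:cont}, every $r$--regular $\xi'$ satisfies
\[
P_t1(\xi')\le p_r^{-1}\underline M_{t+1}+Ce^{-cr}e^{\beta t}\,\overline M_t .
\]
At most $2D^{r+1}$ vertices of a tree fail to be $r$--regular. The semigroup property at a time $t_0$ now gives
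\begin{equation}\label{eq:rec}
1\le e^{-\beta(t_0+t)}M_{t_0+t}\le C(r,t_0)\,e^{-\beta(t+1)}\underline M_{t+1}+\eta\,\overline M_t,
\end{equation}
where
\[
\eta=Ce^{-cr}e^{-\beta t_0}M_{t_0}+2D^{r+1}e^{-\beta t_0}.
\]
Take $r=\lfloor\beta t_0/(2\log D)\rfloor$. Since $M_{t_0}=e^{\beta t_0+o(t_0)}$, we have $\eta\to0$ as $t_0\to\infty$. Choosing $\eta\le1/2$ in \eqref{eq:rec} shows that $\overline M_\infty<\infty$. Choosing next $\eta\overline M_\infty\le1/2$ shows that $\underline M_t\ge ce^{\beta t}$ for $t\ge1$.

Give two states the distance $e^{-r}$, where $r$ is the first radius at which their neighbourhoods differ. The set of states is totally bounded. The functions $e^{-\beta t}P_t1$, $t\ge1$, lie between $c$ and $C$, and they are equicontinuous by \eqref{eq:cont}. So a subsequence of the averages $n^{-1}\int_1^{n+1}e^{-\beta t}P_t1\,dt$ converges uniformly to a function $h$. It satisfies $c\le h\le C$ and $P_th=e^{\beta t}h$, and it inherits the bounds \eqref{eq:cont} and \eqref{eq:one}.

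For local $f$ put $f_t=e^{-\beta t}P_tf/h$. These functions evolve under the Markov semigroup $\tilde P_tF=e^{-\beta t}P_t(hF)/h$. Hence $\inf f_t$ increases and $\sup f_t$ decreases. Let $B_r$ be the set of states with one fixed regular $r$--neighbourhood. Then $\tilde P_1(\xi,B_r)\ge cp_r$ for all $\xi$, so
\[
\inf f_{t+1}-\inf f_t\ge cp_r\Big(\inf_{B_r}f_t-\inf f_t\Big).
\]
The left side tends to zero, and hence so does the bracket. The same holds for suprema. By \eqref{eq:cont} the oscillation of $f_t$ on $B_r$ is at most $C_fe^{-cr}$. As $r$ is arbitrary, $f_t$ converges uniformly to a constant $\nu(f)$. The definition of $h$ gives $\nu(1)=1$.

It remains to show $\lambda>\mu$. Start from a marked tree with a counted vertex. By (F), the expected number of vertices of degree two below the mark is at least $ce^{\mu t'}$ at any time $t'\ge1$. Each of them attaches leaves at rate at least $q_0$. These leaves have disjoint cells, since none of their descendants is ever below the mark. Therefore
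\[
C|T_0|e^{\lambda t}\ge\E|T_t|\ge c\int_1^{t-1}e^{\mu t'}e^{\lambda(t-t')}\,dt',
\]
which is impossible for large $t$ if $\lambda=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mart}]
Let $F$ be $h$ or one of the functions $e^{-\beta t}P_tf$. A move located at $w$ changes $Z(F)$ by at most $J(w)=C\sum_u\kappa(u,w)$, where $u$ runs over the $N$ current counted descendants. For terms with $\dist(u,w)\ge3$ this is \eqref{eq:one}. The other terms, including those created or destroyed, are covered because $F$ is bounded and $\kappa(u,w)\ge c$. By \eqref{eq:kraft} and the symmetry of $\kappa$,
\begin{equation}\label{eq:jump}
J(w)\le C,\qquad\sum_wJ(w)\le CN .
\end{equation}

The process $W_t=e^{-\beta t}Z_t(h)$ is a nonnegative martingale, comparable to $e^{-\beta t}N_t$. Call its limit $W$, and put $W_t^*=\sup_{t'\le t}W_{t'}$. By \eqref{eq:jump} its jumps are bounded and $d\langle W\rangle_t\le Ce^{-\beta t}W_t\,dt$. Burkholder's inequality \cite{burk} states that a martingale $X$ with jumps bounded by $b$ satisfies
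\[
\|\sup|X-X_0|\|_p\le C_p\big(\|\langle X\rangle_\infty^{1/2}\|_p+b\big),\qquad p\ge2 .
\]
Hence $\|W_t^*\|_p\le Cn+C_p(\|W_t^*\|_p^{1/2}+1)$. The left side is finite by comparison with Yule processes, and the first bound in \eqref{eq:mom} follows.

For the second bound let $\theta_t=\theta(2-e^{-\beta t})$ with $0<\theta\le1$. The drift of $e^{-\theta_tW_t}$ is at most
\[
e^{-\theta_tW_t}\,(-\theta\beta+C\theta^2)\,e^{-\beta t}W_t,
\]
which is nonpositive for small $\theta$. Thus $\E e^{-2\theta W}\le e^{-\theta W_0}$ and $\Prob(W\le W_0/4)\le e^{-\theta W_0/2}$. Since $W_0\ge cn$, this is the claim.

For the convergence, fix $t$ and consider the martingale $X_{t'}=e^{-\beta t}Z_{t'}(P_{t-t'}f)$, $t'\le t$. By \eqref{eq:jump},
\[
\E\Big(e^{-\beta t}Z_t(f)-e^{-\beta t}Z_{t/2}(P_{t/2}f)\Big)^2\le Cn\,e^{-\beta t/2}.
\]
The second term in the bracket tends almost surely to $\nu(f)W$, by the uniform convergence in Proposition \ref{p:pf}. The Borel--Cantelli lemma gives the desired convergence along the times $t_k=\sqrt k$. The total variation of $Z(f)$ on $[t_k,t_{k+1}]$ has compensator at most $C(t_{k+1}-t_k)e^{\beta t_k}W_\infty^*$. It differs from its compensator by a centred term of variance at most $Cne^{\beta t_k}$. Both are almost surely $o(e^{\beta t_k})$, so the convergence holds along all times.
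\end{proof}

The next lemma controls all cells at once. Below, $j$ and $k$ denote integer times.

\begin{lemma}\label{l:cells}
Let $0<\eta<\mu$. Almost surely, for all large $k$, all $v\in T_k$ and all $t\ge k$,
\begin{equation}
|V_t(v)|\le e^{\eta k+\lambda(t-k)},\qquad \operatorname{diam}V_t(v)\le e^{\eta k+\mu(t-k)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\E|T_k|=O(e^{\lambda k})$. The first bound, even with $\eta/2$ in place of $\eta$, follows from \eqref{eq:mom} with large $p$, a union bound and the Borel--Cantelli lemma.

Let $x\in T_{j+1}$ have the ancestor $x'\in T_j$. Mark $x$, and let $N_t^x$ be the number of counted descendants of the vertices of $V_{j+1}(x')$ below $x$. By \eqref{eq:mom} and the moments of the Yule process,
\[
\E\sum_{x\in T_{j+1}}\sup_{t\ge j+1}\big(e^{-\mu(t-j)}N_t^x\big)^p
\le C_p\,\E\sum_{x'\in T_j}|V_{j+1}(x')|^{p+1}=O(e^{\lambda j}).
\]
So almost surely $N_t^x\le e^{\eta j/2+\mu(t-j)}$ for all large $j$, all $x\in T_{j+1}$ and all $t\ge j+1$.

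Now let $y\in V_t(v)$ have the ancestors $y_j\in T_j$ for $k\le j\le\lfloor t\rfloor$. The cells $V_t(y_j)$ are nonempty and nested. By (G2), the distance between the bases of $V_t(y_j)$ and $V_t(y_{j+1})$ is at most $N_t^{y_{j+1}}$. Hence the distance from $y$ to the base of $V_t(v)$ is at most
\[
\sum_{j\ge k}e^{\eta j/2+\mu(t-j)}+|V_t(y_{\lfloor t\rfloor})|\le Ce^{\eta k/2+\mu(t-k)} .
\]
This gives the second bound for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
By Theorem \ref{th:local} we may rescale distances by $e^{-\mu t}$ and give each vertex the mass $e^{-\lambda t}$.

\emph{Convergence.} Call $v\in T_k$ \emph{permanent} if its cell never dies out. For such $v$, the rescaled height of the base of $V_t(v)$ converges, by (G2) and the height case of Proposition \ref{p:mart}.

Let $v,v'\in T_k$ be permanent. If one is below the other, the distance between the bases of their cells is the difference of the heights. Otherwise, let $w_t$ be the vertex at which the paths from the root to the two cells separate. By (G3), $w_j$ is permanent and $w_t\in V_t(w_j)$ for $t\ge j\ge k$. By Lemma \ref{l:cells}, for large $j$ the rescaled height of $w_t$ stays within $e^{(\eta-\mu)j}$ of a convergent function of $t$. So it converges. In both cases the rescaled distance between the two bases converges.

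Let $\Xi$ be the compact set of \emph{lineages}, that is, sequences $x=(x_k)$ with $x_k\in T_k$ and $x_{k+1}\in V_{k+1}(x_k)$. By K\"onig's lemma, a vertex lies on a lineage exactly when it is permanent. By the previous paragraph and Lemma \ref{l:cells}, the limit
\[
d_\infty(x,y)=\lim_{k\to\infty}e^{-\mu k}\dist(x_k,y_k)
\]
exists. For large $k$, the set $\Xi(v)$ of lineages through $v\in T_k$ has diameter at most $e^{(\eta-\mu)k}$. Thus $d_\infty$ is a continuous pseudo--metric, and the quotient metric space $\mathcal T$ is compact. The numbers $\fm(v)=\lim_te^{-\lambda t}|V_t(v)|$ are consistent and vanish unless $v$ is permanent. They define a measure $\fm$ on $\Xi$, and so on $\mathcal T$, of total mass $W$.

Fix a large $k$. For large $t$, the cells of the permanent vertices of $T_k$ partition $T_t$. Collapse each cell to its base, and each $\Xi(v)$ to one of its points. This changes each of the two spaces by $O(e^{(\eta-\mu)k})$ in the Gromov--Hausdorff--Prokhorov distance. As $t\to\infty$, the masses in the two resulting finite spaces agree in the limit, and the distances agree up to the same error. Letting $k\to\infty$ proves convergence to $(\mathcal T,d_\infty,\fm)$. The limit is a real tree, because compact real trees form a closed set in the Gromov--Hausdorff topology \cite{epw}.

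\emph{Upper bound on the dimension.} The sets $\Xi(v)$, $v\in T_k$, cover $\mathcal T$. There are $O(e^{\lambda k})$ of them, each of diameter at most $e^{(\eta-\mu)k}$. Letting $\eta\to0$ gives $\dim\mathcal T\le\lambda/\mu$.

\emph{Lower bound on the dimension.} Fix $\eta$ and put $r=\lceil\eta k\rceil$. Let $A$ be a large constant, independent of $\eta$, and put $A'=A\log(1/a)/(2\Lambda)$. For vertices $v,w\in T_k$ at distance $r$, run the eroded path from time $k$ with only the compulsory erosions. By \eqref{eq:tau}, outside an event of conditional probability at most $C\kappa(v,w)^2$, at time $k+A'r$ it has not been stopped and has more than $Ar$ vertices.

The path then contains an ascending subpath with more than $Ar/3+1$ vertices which avoids its lowest vertex. Mark the top of this subpath and apply Proposition \ref{p:mart} to its other vertices. If $A$ and $k$ are large, then outside an event of probability at most $(2D)^{-r}$ their counted descendants satisfy
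\begin{equation}\label{eq:sep}
\lim_{t\to\infty}e^{-\mu(t-k-A'r)}N_t\ge1 .
\end{equation}
Let $F_t(w)$ be the set of descendants of $w$ and of the vertices beyond it, as seen from $v$. Suppose that $V_t(v)$ and $F_t(w)$ are nonempty. One of them descends from the branch at the top of the subpath, and the other from outside the branch at its bottom. The $N_t$ counted descendants therefore lie between them, and
\begin{equation}\label{eq:sep2}
\dist(V_t(v),F_t(w))\ge N_t .
\end{equation}

Call $v$ \emph{bad} if one of the exceptional events occurs for some $w$. By \eqref{eq:kraft}, this has conditional probability at most $Ce^{-cr}$ given $T_k$. By \eqref{eq:mom}, $\E[\fm(v)^2\mid T_k]\le Ce^{-2\lambda k}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bad}
\E\sum_{v\in T_k\text{ bad}}\fm(v)=O(e^{-cr/2}),
\end{equation}
which is summable in $k$. So almost surely, for $\fm$--almost every $x$, the vertex $x_k$ is not bad for large $k$. For such $k$, \eqref{eq:sep} and \eqref{eq:sep2} show that $d_\infty(x,y)\ge e^{-\mu(k+A'r)}$ whenever $\dist(x_k,y_k)\ge r$. By Lemma \ref{l:cells}, the open ball of this radius about $x$ has mass at most $D^re^{(\eta-\lambda)k}$. Consequently
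\[
\liminf_{\varrho\to0}\frac{\log\fm(B(x,\varrho))}{\log\varrho}\ge\frac{\lambda-\eta-\eta\log D}{\mu(1+A'\eta)}
\]
for $\fm$--almost every $x$. Let $\eta\to0$. Since $W>0$, the mass distribution principle gives $\dim\mathcal T\ge\lambda/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spec}]
We keep the notation of the previous proof and take first $k$ and then $t$ large. The energy of a function is the sum of its squared differences along edges.

On a tree with $n$ vertices and diameter $\ell$, a function $f$ of mean zero has $\sum f^2$ at most $n\ell$ times its energy. Apply this in each nonempty cell $V_t(v)$, $v\in T_k$. Lemma \ref{l:cells} and the min--max principle give
\begin{equation}\label{eq:low}
\omega_{|T_k|+1}(T_t)\ge e^{-2\eta k-(\lambda+\mu)(t-k)} .
\end{equation}

For the converse, consider the vertices $v\in T_k$ which are not bad and have $\fm(v)\ge e^{-(\lambda+\eta)k}$. By \eqref{eq:bad} and $|T_k|=O(e^{\lambda k})$, they almost surely carry mass at least $W/2$ for large $k$. Each has mass at most $e^{(\eta-\lambda)k}$. So we can select
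\[
n_k\ge\tfrac12WD^{-2r-1}e^{(\lambda-\eta)k}
\]
of them at mutual distance more than $2r$.

Let $v$ be selected. For each $w$ at distance $r$ with $F_t(w)\ne\emptyset$, define $f_w$ to be one on $V_t(v)$, zero on $F_t(w)$, linear along the path joining these connected sets, and constant across all other edges. Its energy is the inverse length of that path. Let $f^v$ be the minimum of the $f_w$, or the constant one if there is no such $w$. By \eqref{eq:sep} and \eqref{eq:sep2}, $f^v$ has energy at most $2D^re^{-\mu(t-k-A'r)}$. Its squared norm is at least $|V_t(v)|\ge\frac12e^{\lambda(t-k)-\eta k}$. The functions $f^v$ have disjoint supports, and each edge meets at most two supports. The min--max principle gives
\begin{equation}\label{eq:up}
\omega_{n_k}(T_t)\le8D^re^{\mu A'r+\eta k}\,e^{-(\lambda+\mu)(t-k)} .
\end{equation}
Now $e^{-(\lambda+\mu)t}|T_t|^{1+1/d_H}$ has a positive finite limit, and $\omega_j$ increases with $j$. Since $\eta$ is arbitrary, \eqref{eq:low} and \eqref{eq:up} give the exponent $(\lambda+\mu)/\lambda=2/d_s$.
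\end{proof}

\begin{proof}[Proof of Proposition \ref{p:any}]
We first show that $\lambda$ and $\mu$ depend continuously on the rates. Let $q$ be supercritical, with generator $\cL$, so that $\cL Z(h)=\beta Z(h)$. Let $q'$ be another supercritical dynamics, with generator $\cL'$ and $|q-q'|\le\eta$. The bound \eqref{eq:jump} holds for all moves, including those of rate zero. Hence $|\cL'Z(h)-\beta Z(h)|\le C\eta Z(h)$, where $C$ depends only on $q$. Since $Z(h)$ is comparable to $N$, the growth rate $\beta'$ of $q'$ satisfies $|\beta'-\beta|\le C\eta$.

For $\alpha\in(0,1)$ consider the ag--model of \cite{ag} in continuous time. Each edge is subdivided at rate $\alpha/2$ by each of its endpoints, the share of the root being given to its neighbour. In addition, a vertex of degree $i$ makes attachments at total rate $(1-\alpha)(D-i)/(D-2)$, divided equally among the positions. The size increases at rate $|T|+(1-\alpha)/(D-2)$. In the height case the number $H\ge1$ of counted vertices increases at rate $\alpha H+\alpha/2$. So $\lambda=1$, $\mu=\alpha$ and $d_H=1/\alpha$, in agreement with \cite{ag}.

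Keep these splitting rates and define merging rates by detailed balance for $\pi$. They are local and of order $1/z$. By Theorem \ref{th:rev} the resulting dynamics is supercritical for $z>z_c$. Its dimension is continuous in $\alpha$ and tends to $1/\alpha$ as $z\to\infty$. Choose $0<\alpha_1<1/d<\alpha_2<1$. For large $z$ the dimension exceeds $d$ at $\alpha_1$ and is less than $d$ at $\alpha_2$, so it equals $d$ at some intermediate $\alpha$.
\end{proof}

\end{document}
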